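\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\prob}{\mathbb P}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\VV}{\mathcal V}
\newcommand{\UU}{\mathcal U^{(2)}}
\newcommand{\zs}{\operatorname{zs}}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{An Elementary Solution of the Boundary Problem\\
for the Graph of Zigzag Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Gnedin and Olshanski showed that coherent random permutations with the descent
set as a sufficient statistic are mixtures of oriented paintboxes, by a
reduction to the Jacka--Warren classification of spreadable orders. We give a
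short direct proof, in which that classification is replaced by a counting
argument: the entries from a narrow window of values rarely form a peak or a
valley, and when they form none they are arranged by a paintbox sampled without
replacement. A related count yields Tarrago's description of the Martin
boundary.
\end{abstract}

\section{Introduction}

The graph of zigzag diagrams $\ZZ=\bigcup_{n\ge0}\ZZ_n$ records how the descent
set of a permutation changes when a new largest entry is inserted. Writing
$\mu\nearrow\lambda$ for its edges, consider the convex set $\VV$ of
nonnegative solutions of
\begin{equation}\label{rec}
p(\mu)=\sum_{\lambda:\,\mu\nearrow\lambda}p(\lambda),\qquad p(\varnothing)=1,
\end{equation}
with the topology of pointwise convergence. The set $\partial\ZZ$ of its extreme
points is the {\it boundary} of the graph. The corresponding problem was solved
for Young's lattice by Thoma \cite{Thoma}, for the graph of partitions by
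Kingman \cite{Kingman}, and for the graph of compositions by Gnedin
\cite{Gnedin}.

Gnedin and Olshanski \cite{GO} identified $\partial\ZZ$ with the space $\UU$ of
{\it oriented paintboxes}, which are pairs of disjoint open subsets of $]0,1[$,
and showed that every element of $\VV$ is a unique mixture of paintbox laws.
They construct the boundary points from the comultiplication of quasisymmetric
functions, obtain extremality from the Kerov--Vershik ring theorem, and
distinguish the points by a law of large numbers. The hard part is to show that
no point is missing. For this they check that the random orders in question are
spreadable, and invoke the classification of such orders by Jacka and Warren
\cite{JW}. The proof of that classification rests on de Finetti's theorem and on
the exchangeability of spreadable sequences; it attaches two limiting
frequencies to each integer and then analyses the ties. Later work on $\ZZ$,
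notably by Tarrago \cite{Tarrago} on the Martin boundary and by Safonkin
\cite{Safonkin} on semifinite solutions, takes the description of $\partial\ZZ$
from \cite{GO}.

In this paper we prove the theorem of Gnedin and Olshanski from scratch. The
idea is to take a long permutation and to watch only the entries whose values
lie in a short window in the middle of the range. A peak can be raised, and a
valley lowered, without changing the descent set. Hence these entries are
unlikely to form a peak or a valley among themselves, and they typically occupy
a collection of monotone segments. Given the descent set and the other entries,
they are dealt to the segments uniformly at random. This is already the paintbox
construction, except that the sampling is without replacement. Besides counting,
we need only Kolmogorov's extension theorem, compactness and the
Stone--Weierstrass theorem.

The paintbox construction and the exchange argument of Lemma \ref{spread} are
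taken from \cite{GO}, and the measure $\nu$ in Proposition \ref{unique} is the
quasi--uniform measure of \cite{JW}. Comparing samples with and without
replacement is the classical approach of Diaconis and Freedman \cite{DF} to de
Finetti's theorem; a recent application of this scheme to a graph of rooted
trees is \cite{Zhang}. What appears to be new is the window argument (Lemma
\ref{turn} and Proposition \ref{approx}) and the estimate of Lemma \ref{cut}.
Both use the descent statistic directly, so we do not reprove the result of
\cite{JW} on general spreadable orders.

Section 2 fixes the notation. Section 3 introduces the paintboxes and shows that
a mixing measure is unique. Section 4 proves that one exists and concludes with
the main result (Theorem \ref{main}). Section 5, which is not needed for that
result, treats the Martin boundary.

\section{The graph of zigzag diagrams}

We write a permutation $\sigma$ of $[n]=\{1,\dots,n\}$ as a row
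$\sigma(1)\dots\sigma(n)$ and call $\sigma(t)$ the {\it entry} in {\it position}
$t$. The {\it zigzag shape} $\zs(\sigma)$ is the word $w_1\dots w_{n-1}$ with
$w_t=+$ if $\sigma(t)<\sigma(t+1)$ and $w_t=-$ otherwise. This word carries the
same information as the descent set, or as the zigzag diagram with $n$ boxes
used in \cite{GO}. A position $t$ with $1<t<n$ is a {\it peak} if
$w_{t-1}w_t={+}{-}$ and a {\it valley} if $w_{t-1}w_t={-}{+}$.

For $B\subset[n]$, let $\sigma|_B$ be the permutation of $[\#B]$ obtained by
deleting the entries outside $B$ and replacing the remaining ones by their
ranks. An {\it arrangement} is a sequence $(\pi_n)$ of permutations of the sets
$[n]$ which is {\it coherent}, that is, $\pi_{n+1}|_{[n]}=\pi_n$ for all $n$.

\begin{definition}
For $n\geq1$ let $\ZZ_n$ be the set of shapes of permutations of $[n]$, and let
$\ZZ_0=\{\varnothing\}$. The root $\varnothing$ is joined to the only element of
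$\ZZ_1$. For $\mu\in\ZZ_n$ and $\lambda\in\ZZ_{n+1}$ we put $\mu\nearrow\lambda$
if some permutation $\sigma$ of shape $\lambda$ has $\zs(\sigma|_{[n]})=\mu$.
\end{definition}

Call a random permutation {\it shape--uniform} if permutations of the same shape
are equally likely, so that the descent set is a sufficient statistic. The
following dictionary is well known \cite{Viennot,GO}.

\begin{proposition}\label{dict}
The formula $\prob(\Pi_n=\pi)=p(\zs(\pi))$ is a bijection between the functions
$p\in\VV$ and the laws of random arrangements $\Pi=(\Pi_n)$ in which every
$\Pi_n$ is shape--uniform.
\end{proposition}

\begin{proof}
Let $\pi$ have shape $w=w_1\dots w_{n-1}$, and insert $n+1$ after its first $t$
entries. The new shape is ${-}w$ for $t=0$, it is $w{+}$ for $t=n$, and
otherwise it is $w$ with $w_t$ replaced by ${+}{-}$. The shapes obtained for
$s<t$ are distinct, because their letters numbered $s+1,\dots,t$ are
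${-}w_{s+1}\dots w_{t-1}$ and $w_{s+1}\dots w_{t-1}{+}$, which contain different
numbers of minuses. Thus each successor of $w$ is the shape of exactly one
extension of $\pi$. Therefore (\ref{rec}) says precisely that the formula
defines consistent probability laws for $\Pi_1,\Pi_2,\dots$, and Kolmogorov's
extension theorem applies.
\end{proof}

\section{The oriented paintbox}

An {\it oriented paintbox} is a pair $U=(U_\up,U_\down)$ of disjoint open
subsets of $]0,1[$. By its {\it components} we mean the interval components of
$U_\up$ and of $U_\down$. As in \cite{GO}, the distance between two paintboxes
$U,V$ is the larger of the Hausdorff distances between $[0,1]\setminus U_\up$
and $[0,1]\setminus V_\up$, and between $[0,1]\setminus U_\down$ and
$[0,1]\setminus V_\down$. The resulting space $\UU$ is compact. Indeed, the
nonempty closed subsets of $[0,1]$ form a compact space in the Hausdorff metric,
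and the requirement that two such sets both contain $0$ and $1$ and together
cover $[0,1]$ is a closed condition.

\begin{definition}[Oriented paintbox construction]\label{paint}
For distinct points $x_1,\dots,x_n\in[0,1]$, list the indices $1,\dots,n$ in the
order in which the points appear from left to right. Then sort the indices
falling in each component of $U_\up$ increasingly, and those falling in each
component of $U_\down$ decreasingly. Denote the resulting permutation by
$\pi_U(x_1,\dots,x_n)$. With $\xi_1,\xi_2,\dots$ independent and uniform on
$[0,1]$, the permutations
\[
\Pi^U_n=\pi_U(\xi_1,\dots,\xi_n),\qquad n=1,2,\dots,
\]
form a random arrangement $\Pi^U$.
\end{definition}

\begin{proposition}\label{cont}
Every $\Pi_n^U$ is shape--uniform, so that $\Pi^U$ corresponds to some
$p_U\in\VV$. The map $U\mapsto p_U$ is continuous.
\end{proposition}

\begin{proof}
The event $\Pi_n^U=\pi$ means that $\pi(t)$ precedes $\pi(t+1)$ in $\Pi^U_n$ for
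each $t<n$. For a given $t$, this is a condition on the pair
$(\xi_{\pi(t)},\xi_{\pi(t+1)})$ which involves $\pi$ only through the sign of
$\pi(t+1)-\pi(t)$. Since $(\xi_{\pi(1)},\dots,\xi_{\pi(n)})$ is uniform on the
cube, the probability of the event depends only on $\zs(\pi)$.

Suppose now that $U(r)\to U$ and $x(r)\to x\in[0,1]^n$, where the coordinates of
$x$ are distinct and none of them is an endpoint of a component of $U$. We claim
that
\begin{equation}\label{stable}
\pi_{U(r)}(x(r))=\pi_U(x)\quad\text{for all large }r.
\end{equation}
Let $x_i<x_j$. If $[x_i,x_j]\subset U_\up$, this segment is at a positive
distance from the complement of $U_\up$, hence eventually
$[x_i(r),x_j(r)]\subset U_\up(r)$. If not, the complement of $U_\up$ has a point
strictly between $x_i$ and $x_j$, hence eventually the complement of $U_\up(r)$
has a point between $x_i(r)$ and $x_j(r)$. The same holds for $U_\down$, and
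(\ref{stable}) follows. Almost every $x$ satisfies the assumption, so taking
$x(r)=x$ we obtain the continuity by bounded convergence.
\end{proof}

For a probability measure $m$ on $\UU$ put $p_m=\int p_U\,m(dU)\in\VV$. This
function corresponds to the paintbox construction with $U$ chosen from $m$,
independently of the $\xi_j$.

\begin{proposition}\label{unique}
The function $p_m$ determines $m$.
\end{proposition}

\begin{proof}
We show first that $p_U$ determines $U$. Let $h(x)$ be the left endpoint of the
component containing $x$ if $x\in U_\up$, the right endpoint if $x\in U_\down$,
and $x$ itself otherwise. Let $\nu$ be the law of $h(\xi_1)$. Given $\xi_1$, the
integers $2,3,\dots$ precede $1$ independently, each with probability
$h(\xi_1)$. So the $n$th moment of $\nu$ is the probability that $1$ comes last
in $\Pi^U_{n+1}$, and therefore $p_U$ determines $\nu$. In turn,
\[
U_\up=\{x:\ \nu[0,x[\;>x\},\qquad U_\down=\{x:\ \nu\,]x,1]>1-x\}.
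\]
Indeed, if $x$ lies in a component $]a,b[$ of $U_\up$, then $h\le a<x$ on
$[0,b[$, whence $\nu[0,x[\;\ge b>x$. If $x\notin U_\up$, then $h\ge x$ on
$[x,1]$, whence $\nu[0,x[\;\le x$. The second formula is symmetric.

Thus the linear span $\mathcal A$ of the continuous functions
$U\mapsto p_U(\lambda)$, $\lambda\in\ZZ$, separates the points of $\UU$. It
contains the constants, and it is closed under multiplication. To see the
latter, note that the restrictions of $\Pi^U_{k+l}$ to $[k]$ and to
$\{k+1,\dots,k+l\}$ are independent and distributed as $\Pi^U_k$ and $\Pi^U_l$.
So for $\mu\in\ZZ_k$ and $\mu'\in\ZZ_l$ the product $p_U(\mu)p_U(\mu')$ is the
probability that $\Pi^U_{k+l}$ belongs to a certain set of permutations, which
does not depend on $U$. By the Stone--Weierstrass theorem $\mathcal A$ is dense
in $C(\UU)$, and $p_m$ determines the $m$--integrals of all its elements.
\end{proof}

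\section{Completeness of the description of the boundary}

We use two operations which preserve the shape of a permutation. The first one
exchanges two consecutive values, and gives the spreadability property observed
in \cite[Section 7]{GO}.

\begin{lemma}\label{spread}
If $\Sigma$ is a shape--uniform random permutation of $[N]$, then the law of
$\Sigma|_B$ is the same for all $k$--element sets $B\subset[N]$.
\end{lemma}

\begin{proof}
It suffices to compare $B$ with a set $B'$ obtained by replacing some $j\in B$
with $j+1\notin B$. Put $\sigma^*=\sigma$ if the entries $j$ and $j+1$ are
adjacent in $\sigma$, and otherwise let $\sigma^*$ be $\sigma$ with these
entries exchanged. In both cases $\sigma^*|_{B'}=\sigma|_B$. The map
$\sigma\mapsto\sigma^*$ is an involution preserving the shape, so $\Sigma^*$ has
the law of $\Sigma$.
\end{proof}

The second operation raises a peak or lowers a valley. Let $N=2M+n$, and
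consider the {\it window} of values
\[
W=\{M+1,\dots,M+n\}.
\]
Say that a permutation $\sigma$ of $[N]$ {\it turns in $W$} if it has a peak or
a valley $t$ such that $\sigma(t-1)$, $\sigma(t)$ and $\sigma(t+1)$ all belong
to $W$.

\begin{lemma}\label{turn}
A shape--uniform random permutation of $[N]$ turns in $W$ with probability at
most $2n^2/M$.
\end{lemma}

\begin{proof}
Let $E$ be the set of permutations having a peak of this kind. For $\sigma\in E$
let $t$ be the leftmost such peak, and put $j=\sigma(t)$. Choose one of the $M$
values $l\in[N]$ above the window, replace the entry $j$ by $l$, and decrease
each of the old entries $j+1,\dots,l$ by one. Position $t$ is still a peak and
the other entries keep their relative order. So the new permutation $\sigma'$
has the same shape, hence the same probability, as $\sigma$.

The entry $\sigma(t-1)<j$ has not changed. Consequently the pair $(\sigma,l)$
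can be recovered from $\sigma'$ and the two numbers $\sigma(t-1),\,j\in W$: the
first of them locates $t$, and then $l=\sigma'(t)$. Thus the map
$(\sigma,l)\mapsto\sigma'$ is at most $n^2$--to--one, which gives
$M\,\prob(E)\le n^2$. For valleys we use in the same way the $M$ values below
the window.
\end{proof}

\begin{proposition}\label{approx}
For every $p\in\VV$ and $n\ge1$ there is a probability measure $m_n$ on $\UU$
such that
\[
|p(\mu)-p_{m_n}(\mu)|\le\frac1n\binom k2+\frac2n
\qquad\text{for all }\mu\in\ZZ_k,\ \ 1\le k\le n.
\]
\end{proposition}

\begin{proof}
Take $M=n^3$, and let $\Pi$ be the random arrangement corresponding to $p$.
Define the {\it frame} of a permutation of $[N]$ to be its shape together with
the row obtained by replacing each entry from $W$ by a blank. The $n$ blanks
split into maximal groups of consecutive positions, which we call {\it gaps}.
Given its frame, $\Pi_N$ is uniform among the permutations with that frame.
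Whether it turns in $W$ can be read from the frame.

Fix a frame of positive probability which does not turn in $W$. Its shape
prescribes a single direction, increasing or decreasing, for each gap; we regard
gaps of size one as increasing. Conversely, every filling of the blanks by the
elements of $W$ which respects these directions has the given frame, because an
entry outside $W$ compares in the same way with all elements of $W$. Hence the
conditional law of $\Pi_N$ is obtained as follows: {\it put the elements of $W$
into the blanks uniformly at random, then sort each gap in its direction.}
(Every admissible filling arises from the same number of placements.) In
particular, before the sorting, the elements of $B=\{M+1,\dots,M+k\}$ occupy $k$
blanks drawn without replacement.

Divide $[0,1]$ into $n$ equal cells and match them with the blanks from left to
right. Let $U$ be the paintbox which has one component for each gap, namely the
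interior of the union of its cells, oriented in the direction of the gap. The
points $\xi_1,\dots,\xi_k$ draw $k$ cells with replacement. These cells are
distinct except on an event of probability at most $\binom k2/n$. Given that
they are distinct, they form a draw without replacement, and then $\Pi^U_k$ has
the conditional law of $\Pi_N|_B$. So, for a permutation $\pi$ of shape $\mu$,
\[
\bigl|\,\prob(\Pi_N|_B=\pi\mid\text{frame})-p_U(\mu)\bigr|\le\frac1n\binom k2 .
\]

To the frames which turn in $W$ assign the paintbox $(\varnothing,\varnothing)$.
By Lemma \ref{turn} their total probability is at most $2/n$. Let $m_n$ be the
law of the paintbox assigned to the frame of $\Pi_N$. Averaging over the frames
gives the assertion, since $\prob(\Pi_N|_B=\pi)=\prob(\Pi_k=\pi)=p(\mu)$ by
Lemma \ref{spread}.
\end{proof}

For instance, with $W=\{3,\dots,7\}$ the permutation $347196528$ leaves the row
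$\square\,\square\,\square\,1\,9\,\square\,\square\,2\,8$. The first gap is
increasing and the second is decreasing, so $U_\up=\,]0,\frac35[$ and
$U_\down=\,]\frac35,1[$.

We can now prove the main theorem of \cite{GO}.

\begin{theorem}\label{main}
The map $U\mapsto p_U$ is a homeomorphism of $\UU$ onto the boundary
$\partial\ZZ$. Every coherent sequence of random permutations for which the
descent set is a sufficient statistic has the law given by the oriented paintbox
construction with a random $U\in\UU$, and the distribution of this $U$ is
unique.
\end{theorem}

\begin{proof}
Let $p\in\VV$. Since $\UU$ is a compact metric space, a subsequence of the
measures $m_n$ from Proposition \ref{approx} converges weakly to a probability
measure $m$. Each function $U\mapsto p_U(\mu)$ is continuous, so $p=p_m$. By
Proposition \ref{unique} no other measure has this property. In view of
Proposition \ref{dict}, this proves the second assertion.

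We have shown that $m\mapsto p_m$ is an affine bijection from the probability
measures on $\UU$ onto $\VV$. It therefore matches the extreme points, which on
the side of measures are the point masses. So $U\mapsto p_U$ is a bijection of
$\UU$ onto $\partial\ZZ$. Being a continuous bijection from a compact space onto
a Hausdorff space, it is a homeomorphism.
\end{proof}

\section{Complements and open questions}

\subsection{The Martin boundary}

For $\lambda\in\ZZ_N$ let $\Sigma$ be uniform among the $d(\lambda)$
permutations of shape $\lambda$. By the proof of Proposition \ref{dict}, the
Martin kernel of $\ZZ$ (the number of paths from $\mu$ to $\lambda$ divided by
the number of paths from the root to $\lambda$) is
\[
K(\mu,\lambda)=\prob(\Sigma|_{[k]}=\pi),\qquad \zs(\pi)=\mu\in\ZZ_k,\quad k\le N.
\]
The {\it Martin boundary} consists of the pointwise limits of
$K(\,\cdot\,,\lambda)$ as $N\to\infty$. For $N\geq2$ write
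$1=t_0<t_1<\dots<t_r=N$, where $t_1,\dots,t_{r-1}$ are the peaks and valleys of
$\lambda$. Let $\iota(\lambda)$ be the paintbox with components
\[
I_s=\Bigl]\frac{t_{s-1}-1}{N-1},\,\frac{t_s-1}{N-1}\Bigr[\,,\qquad s=1,\dots,r,
\]
where $I_s$ is oriented in the direction of $\Sigma$ between the positions
$t_{s-1}$ and $t_s$.

It was conjectured in \cite[Section 8.3]{GO}, and proved by Tarrago
\cite{Tarrago}, that convergence of the kernels is equivalent to convergence of
these paintboxes. Raising a peak gives a short proof of this too. As in
\cite{Tarrago}, we represent $K$ by a paintbox construction whose points become
independent and uniform in the limit. The analysis of these points reduces to
the following estimate.

\begin{lemma}\label{cut}
If $t$ is a peak or a valley of $\lambda$, then for every $t$--element set
$A\subset[N]$
\[
\prob\bigl(\{\Sigma(1),\dots,\Sigma(t)\}=A\bigr)\le N\Big/\binom Nt .
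\]
\end{lemma}

\begin{proof}
Let $S$ be the set of permutations whose shape agrees with $\lambda$ except
possibly in the $t$th letter. The number $c$ of elements of $S$ whose first $t$
entries form the set $A$ does not depend on $A$, so $\#S=c\binom Nt$. If $t$ is
a peak of $\lambda$, raise the entry in position $t$ to $N$; if it is a valley,
lower this entry to $1$. Keep the relative order of the other entries. This maps
$S$ to permutations of shape $\lambda$, at most $N$--to--one. Hence
$d(\lambda)\ge c\binom Nt/N$, while the probability in question is at most
$c/d(\lambda)$.
\end{proof}

\begin{proposition}[Tarrago]\label{martin}
If $\lambda_N\in\ZZ_N$ and $\iota(\lambda_N)\to U$ as $N\to\infty$ along some
sequence, then $K(\mu,\lambda_N)\to p_U(\mu)$ for every $\mu\in\ZZ$.
\end{proposition}

\begin{proof}
Fix $k\geq1$, and put $q=\lfloor N/k\rfloor$ and $W_i=\{(i-1)q+1,\dots,iq\}$ for
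$i\in[k]$. Choose $v_i\in W_i$ uniformly, independently of each other and of
$\Sigma$. If $v_i$ occupies a position $t$ of $\Sigma$ with $t_{s-1}<t\le t_s$
(take $s=1$ for $t=1$), choose $\zeta_i$ uniformly from $I_s$, independently for
different $i$. Since $\Sigma$ is monotone between $t_{s-1}$ and $t_s$,
\[
\Sigma|_{\{v_1,\dots,v_k\}}=\pi_{\iota(\lambda_N)}(\zeta_1,\dots,\zeta_k).
\]
By Lemma \ref{spread} the left side has the law of $\Sigma|_{[k]}$. In view of
(\ref{stable}) and Skorokhod's representation theorem, it remains to show that
$(\zeta_1,\dots,\zeta_k)$ converges in law to a uniform point of the cube.

Given $\Sigma$, the $\zeta_i$ are independent. The conditional distribution
function $G_i$ of $\zeta_i$ is continuous, and linear on each $I_s$. At the
right endpoint of $I_s$, which lies within $1/N$ of $t_s/N$, it equals
$\#(A_s\cap W_i)/q$, where $A_s=\{\Sigma(1),\dots,\Sigma(t_s)\}$. For a uniform
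$t$--element set $A\subset[N]$, Hoeffding's inequality for sampling without
replacement \cite[Section 6]{Hoeffding} states that
\[
\prob\bigl(|\#(A\cap W_i)/q-t/N|>\epsilon\bigr)\le2e^{-2\epsilon^2q}.
\]
By Lemma \ref{cut} the same bound holds for $A_s$ and $t=t_s$ with an extra
factor $N$ (for $s=r$ it is trivial). So, outside an event of probability at
most $2kN^2e^{-2\epsilon^2q}\to0$, we have $|G_i(x)-x|\le\epsilon+1/N$ for all
$i$ and all $x\in[0,1]$. Hence the expectation of $G_1(x_1)\cdots G_k(x_k)$
tends to $x_1\cdots x_k$, as required.
\end{proof}

Since $\UU$ is compact and $U\mapsto p_U$ is injective, it follows that the
kernels $K(\,\cdot\,,\lambda_N)$ converge if and only if the paintboxes
$\iota(\lambda_N)$ do, and that every limit lies in $\partial\ZZ$. The Martin
boundary of a graded graph always contains the extreme solutions
\cite[Chapter 1]{Kerov}, so for $\ZZ$ the two boundaries coincide.

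\subsection{The rate of convergence}

By compactness, Propositions \ref{cont} and \ref{martin} imply that
\[
\max_{\lambda\in\ZZ_N}\,|K(\mu,\lambda)-p_{\iota(\lambda)}(\mu)|\to0
\qquad(N\to\infty)
\]
for each fixed $\mu$. We have not tried to find the best rate.

\begin{problem}
Determine the order of this maximum as a function of $N$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{DF} P. Diaconis and D. Freedman, Finite exchangeable sequences,
{\it Ann. Probab.} {\bf 8} (1980), 745--764.

\bibitem{Gnedin} A. Gnedin, The representation of composition structures,
{\it Ann. Probab.} {\bf 25} (1997), 1437--1450.

\bibitem{GO} A. Gnedin and G. Olshanski, Coherent permutations with descent
statistic and the boundary problem for the graph of zigzag diagrams,
{\it Int. Math. Res. Not.} (2006), Art. ID 51968; arXiv:math/0508131.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded
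random variables, {\it J. Amer. Statist. Assoc.} {\bf 58} (1963), 13--30.

\bibitem{JW} S. Jacka and J. Warren, Random orderings of the integers and card
shuffling, {\it Stochastic Process. Appl.} {\bf 117} (2007), 708--719;
arXiv:math/0508369.

\bibitem{Kerov} S. V. Kerov, {\it Asymptotic representation theory of the
symmetric group and its applications in analysis}, Amer. Math. Soc., 2003.

\bibitem{Kingman} J. F. C. Kingman, The representation of partition structures,
{\it J. London Math. Soc.} (2) {\bf 18} (1978), 374--380.

\bibitem{Safonkin} N. Safonkin, Semifinite harmonic functions on the zigzag
graph, arXiv:2110.01508.

\bibitem{Tarrago} P. Tarrago, Zigzag diagrams and Martin boundary,
{\it Ann. Probab.} {\bf 46} (2018), 2562--2620; arXiv:1501.07087.

\bibitem{Thoma} E. Thoma, Die unzerlegbaren, positiv--definiten
Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe,
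{\it Math. Z.} {\bf 85} (1964), 40--61.

\bibitem{Viennot} G. Viennot, Maximal chains of subwords and up--down sequences
of permutations, {\it J. Combin. Theory Ser. A} {\bf 34} (1983), 1--14.

\bibitem{Zhang} S. Zhang, Recursive paintboxes and the Martin boundary of the
Hoffman rooted--tree graph, arXiv:2609.30135.

\end{thebibliography}

\end{document}
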